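# Acceleration and Detection of Multiple Changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A latent system must pass through several unobserved changes before it reaches a target. Treatments selected in real time govern both the changes and the responses. The aim is to minimize the expected number of observations until arrival is declared, with false alarm probability at most $\alpha$. For one change, the optimum is known to be asymptotically the sum of an acceleration time and a detection time. For several changes this formula is shown to fail, by an arbitrarily large factor, and its replacement is found. If the transition probabilities are of order $\varepsilon$, the optimum is asymptotic to $v(\varepsilon|\log\alpha|)/\varepsilon$, where $v$ is the value of a noiseless control problem that involves the responses only through Kullback–Leibler numbers. For irreversible changes the relative error is $O(\sqrt\varepsilon\log(1/\varepsilon)+\alpha)$, whatever the relative sizes of $\alpha$ and $\varepsilon$, and the power of $\varepsilon$ cannot be improved. A procedure that attains the optimum asymptotically is constructed, and $v$ is computed in closed form for a model of teaching with review. The limit is extended to models with treatment memory, dependent responses and forgetting.

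## 1. Introduction

In Bayesian sequential change detection [1, 2], the observer has no influence on the time of the change. Song and Fellouris [3] introduced a problem in which the observer's treatments also bring the change about. Their motivation was instruction: a student acquires a skill at an unobserved time, and the teacher must both cause this event and confirm it. For a large class of models with one change, they proved that the smallest expected sample size is asymptotic to

$$
(\text{least expected time of the change})+\frac{|\log\alpha|}{\text{best detection rate}}. \tag{1.1}
$$

They left two directions open: multiple changes, and responses that depend on earlier responses. The first is central to the application, because the learning models used in practice describe several skills at once [4].

### 1.1 Proposed problem

We let the latent state move through a finite set, for instance the subsets of a list of skills. Each treatment determines the transition probabilities and the response distributions. We want to declare as early as possible that a target state has been reached.

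With one change, observations made before the change say almost nothing about whether it will happen later. This is why (1.1) is a sum. With several changes, responses collected while one skill is taught can confirm that another has been learned. Teaching a new skill can also make an old one harder to verify. Acceleration and detection must therefore be planned together.

### 1.2 Literature review

We know of no optimality result for more than one controlled change. Detection after a sequence of latent transitions has been studied without control, for hidden Markov chains [5] and for transient dynamics [6]. In the sequential design of experiments [7, 8, 9], and in change detection with controlled sensing [10, 11], the actions do not affect the latent state. Teaching has been formulated as a partially observable decision process [12], but without asymptotic guarantees at a prescribed error level.

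We borrow several ideas. Acting on an estimated state, with occasional forced exploration, goes back to [7, 8]. Planning as if the state were observed is a standard heuristic [13]. The accuracy with which a slowly moving chain can be filtered is studied in [14]. Our evidence recursion is a noiseless form of the Viterbi recursion [15], and our limit is a piecewise deterministic control problem in the sense of [16].

### 1.3 Main results

As in the asymptotic framework of [3], we let the changes become rare, with transition probabilities of order $\varepsilon$. We show that the optimal expected sample size satisfies

$$
V(\alpha,\varepsilon)\sim\varepsilon^{-1}\,v(\varepsilon|\log\alpha|)\qquad\text{as }\alpha,\varepsilon\to0 .
$$

Here $v(r)$ is the value of a problem in which the state is observed, but $r$ units of Kullback–Leibler evidence must be collected against every possible history that misses the target. For irreversible changes we give a non-asymptotic upper bound, attained by a specific procedure, and a matching universal lower bound (Theorems 5.1 and 5.2). They hold uniformly in $\alpha$, and they allow treatments that teach only some skills or none.

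We then examine when (1.1) survives. It remains correct for ordered skills with monotone responses. In conjunctive models it can be too large by a factor of up to two, and two is sharp. In one such model we find $v$ and the optimal teaching order exactly. In compensatory models it can be too large by any factor.

Finally, we extend the limit to finite treatment memory, finite dependence on earlier responses, and forgetting (Theorem 7.1). This addresses the second open direction in [3].

### 1.4 Outline

Section 2 states the problem and Section 3 its limit. The procedure is described in Section 4 and shown to be asymptotically optimal in Section 5. Section 6 contains examples, Section 7 the extension, and Section 8 concludes. The appendices contain all proofs.

## 2. Problem formulation

### 2.1 Setup

Let $S$ be a finite set of states, $G\subset S$ the target set, and $N\equiv S\setminus G$. The latent state $L_0$ has distribution $\pi$, with $\pi(N)>0$. At each time $t\ge1$ we select a treatment $X_t\in[K]$, based on the past treatments and responses and on independent randomization. We write $\mathcal F_t$ for the $\sigma$-algebra of this information up to time $t$.

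*Change-point model.* Given the past and $X_t=x$, the state moves from $L_{t-1}=s$ to $L_t=s'$ with probability

$$
P_x(s,s')=\varepsilon q_x(s,s')\quad(s'\ne s),\qquad P_x(s,s)=1-\varepsilon q_x(s).
$$

The rates $q_x(s,s')\geq0$ are fixed, $q_x(s,s)\equiv0$, and $q_x(s)\equiv\sum_{s'}q_x(s,s')$. We call $(s,s')$ an *edge of $x$* if $q_x(s,s')>0$.

*Response model.* Given the past, $X_t=x$ and $L_t=s$, the response $Y_t$ has density $f_{x,s}$ with respect to a fixed measure. We set

$$
I_x(s,u)\equiv\int f_{x,s}\log(f_{x,s}/f_{x,u}).
$$

### 2.2 Problem formulation

A procedure consists of a treatment assignment rule and an $\{\mathcal F_t\}$-stopping time $T$. Let $\mathcal C_\alpha$ be the class of procedures with $T<\infty$ almost surely and $\mathsf P(L_T\in N)\le\alpha$. We study

$$
V(\alpha,\varepsilon)\equiv\inf_{\mathcal C_\alpha}\mathsf E[T].
$$

Let $p_t(s)\equiv\mathsf P(L_t=s\mid\mathcal F_t)$ be the posterior distribution, $\hat s_t$ its mode, and $e_t\equiv1-p_t(\hat s_t)$. For any finite stopping time, $\mathsf P(L_T\in N)=\mathsf E[p_T(N)]$.

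### 2.3 Assumptions

- **(H1)** The edges of all treatments form an acyclic graph whose sinks are exactly the states of $G$. We write $m$ for the length of its longest path.
- **(H2)** For all $x,s,u$, the function $\log(f_{x,s}/f_{x,u})$ has a finite second moment under $f_{x,s}$.
- **(H3)** There is a set $A\subset[K]$ of *assessments* such that any two states have different response distributions under some assessment, and every edge of an assessment is an edge of every treatment.

The second part of (H3) holds if assessments have no effect on the state. It also holds if all treatments have the same edges. An unknown parameter with finitely many values can be made part of the state, provided (H3) still holds.

Throughout, $C$ and $c$ denote positive constants that depend on the model but not on $\alpha$ or $\varepsilon$. We assume that $\varepsilon$ is smaller than such a constant.

## 3. The limit problem

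We measure time and log-likelihood in units of $1/\varepsilon$. The level $\alpha$ then corresponds to the amount of evidence

$$
r\equiv\varepsilon|\log\alpha| .
$$

### 3.1 Evidence

A *regime* is a probability vector $w$ on $[K]$. Let $q_w$ and $I_w$ be the $w$-averages of $q_x$ and $I_x$. For $u,u'\in N$, write $u\preceq_w u'$ if $u'$ can be reached from $u$ along zero or more edges with $q_w>0$.

An *evidence vector* is an element $z\in[0,r]^N$. Using regime $w$ for a time $\tau>0$ in the true state $s$ changes $z$ into

$$
(\Phi^{s,w}_\tau z)(u'')\equiv\min\Big\{r,\ \min_{u\preceq_w u'\preceq_w u''}\big[z(u)+\tau I_w(s,u')\big]\Big\}. \tag{3.1}
$$

These maps form a semigroup in $\tau$. A *plan* $a$ is a regime-valued step function on $[0,\infty)$ with finitely many steps on bounded intervals. Composing the maps (3.1) along the plan gives a trajectory $z^a_\tau$, which starts from $z$ and depends on $s$.

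Initially, $z^0(u)=0$ if $\pi(u)>0$, and $z^0(u)=r$ otherwise. Thus $z(u)$ is the least Kullback–Leibler information, capped at $r$, collected against any history that ends in $u$ and is possible under the treatments used so far.

### 3.2 The value function

For $s\in G$, set

$$
U(s,z)\equiv\inf\{\tau\geq0:\ z^a_\tau\equiv r\text{ for some plan }a\}.
$$

For $s\in N$, set

$$
U(s,z)=\inf_a\int_0^\infty e^{-\int_0^\tau q_{a(y)}(s)\,dy}\Big[1+\sum_{s'}q_{a(\tau)}(s,s')\,U(s',z^a_\tau)\Big]d\tau . \tag{3.2}
$$

More precisely, $U$ is the limit obtained by iterating (3.2) from the function that is zero on $N$. Under (H1), $m$ iterations suffice, so this is a backward induction. Define

$$
v(r)\equiv\sum_s\pi(s)\,U(s,z^0).
$$

Conditioning on the first jump gives the following interpretation. The state is an observed continuous-time chain with rates $q_{a(\tau)}$, and a *strategy* chooses a plan at time zero and after each jump. Then $v(r)$ is the least expected time until the state is in $G$ and $z\equiv r$.

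**Lemma 3.1.** *The function $U$ satisfies (3.2), and:*

1. *$U(s,z')\le U(s,z)+C\max_u(z(u)-z'(u))^+$.*
2. *$0\le U\le C(1+r)$, and $c(r-\min z)\le U(s,z)\le C(r-\min z)$ for $s\in G$.*
3. *$v(r)\ge c(1+r)$.*

The next lemma relates $U$ to a step of short length $h$. For a plan $a$, let $\bar a$ be its average over $[0,h)$, let $z'\equiv z^a_h$ and $d\equiv\max_u(z(u)-z'(u))^+$, and put

$$
\mathcal T_a\equiv h+U(s,z')+h\sum_{s'}q_{\bar a}(s,s')\,[U(s',z')-U(s,z')].
$$

**Lemma 3.2.** *Let $0<h\le c$.*

1. *For every plan, $U(s,z)\le\mathcal T_a+Ch^2(1+r)\,q_{\bar a}(s)$.*
2. *If $s\in N$ or $U(s,z)>h$, there is a plan with*
$$
U(s,z)\ge\mathcal T_a-h^2-Ch\,q_{\bar a}(s)\,[h(1+r)+d].
$$

## 4. Proposed procedure

The procedure follows the limit problem while it is confident about the current state, and gives assessments when it is not. It keeps a *ledger* $z_t$ of planned evidence.

Call an evidence vector *closed* if $z(u')\le z(u)$ for every edge $(u,u')$ of an assessment with $u,u'\in N$. Let $z_0$ be the largest closed vector below $z^0$. By (H3), each map (3.1) produces closed vectors and takes the same value at $z_0$ and $z^0$. Hence $U(s,z_0)=U(s,z^0)$.

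Set $\delta\equiv\sqrt\varepsilon$. The *main stage* ends at

$$
\sigma\equiv\inf\{t\geq 0:\ e_t\le\delta,\ \hat s_t\in G,\ U(\hat s_t,z_t)\le\varepsilon\}.
$$

At each time $t<\sigma$ we take one of the following steps.

- *Check.* If $e_t>\delta$, we make a *forced* check. If $e_t\le\delta$, we make a *routine* check with probability $\delta$. In a check, $X_{t+1}$ is uniform on $A$ and $z_{t+1}=z_t$.
- *Planned step.* Otherwise, take the plan $a$ of Lemma 3.2(2) for $(\hat s_t,z_t)$ and $h=\varepsilon$. Draw $X_{t+1}$ from $\bar a$, and let $z_{t+1}$ be the resulting vector $z'$.

From time $\sigma$ on, treatments are independent and uniform on $[K]$. We stop at

$$
\widetilde T\equiv\inf\{t\geq0:\ p_t(N)\le\alpha\}.
$$

The ledger takes countably many values, so the choice of plans raises no question of measurability. It affects only the treatments. The false alarm constraint is enforced by the stopping rule.

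## 5. Asymptotic optimality

We assume (H1)–(H3) in this section and the next.

### 5.1 Upper bound

**Theorem 5.1.** *For every $\alpha\in(0,1)$, the proposed procedure belongs to $\mathcal C_\alpha$, and*

$$
\varepsilon\,\mathsf E[\widetilde T]\le v(r)+C(1+r)\,\eta,\qquad \eta\equiv\sqrt\varepsilon\,\min\{1+r,\ \log(1/\varepsilon)\}.
$$

### 5.2 Universal lower bound

**Theorem 5.2.** *For every $\alpha\in(0,1)$,*

$$
\varepsilon V(\alpha,\varepsilon)\ge v(r)-C(1+r)(\sqrt\varepsilon+\alpha).
$$

### 5.3 Asymptotic optimality

The two theorems and Lemma 3.1(3) give our main conclusion.

**Corollary 5.1.** *Both $V(\alpha,\varepsilon)$ and $\mathsf E[\widetilde T]$ equal*

$$
\frac{v(\varepsilon|\log\alpha|)}{\varepsilon}\Big(1+O\big(\sqrt\varepsilon\log(1/\varepsilon)+\alpha\big)\Big).
$$

*In particular, the proposed procedure is asymptotically optimal as $\alpha,\varepsilon\to0$ at arbitrary relative rates. If $r$ stays bounded, the logarithm can be omitted.*

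The order $\sqrt\varepsilon$ cannot be improved. The effect behind the next result is known in multihypothesis testing with equidistant alternatives [17].

**Proposition 5.1.** *There is a model satisfying (H1)–(H3) in which, for $r=1$ and all small $\varepsilon$, we have $\varepsilon V(\alpha,\varepsilon)\ge v(r)+c\sqrt\varepsilon$.*

## 6. Examples

Let $G=\{g\}$. Then $\lambda^*\equiv v(0)$ is the least expected time to reach $g$, and

$$
D^*\equiv\max_w\min_{u\in N}I_w(g,u)
$$

is Chernoff's best rate for confirming it. In our units, the analogue of (1.1) is $\lambda^*+r/D^*$.

### 6.1 Ordered skills

**Proposition 6.1.** *We always have $v(r)\le\lambda^*+r/D^*$. Equality holds if $S=\{0,\dots,m\}$, all edges have the form $(j,j+1)$, $\pi(m)=0$, and $I_x(m,j)\ge I_x(m,m-1)$ for all $x$ and $j<m$.*

The case $m=1$ recovers the formula of [3] for the memoryless model with rare changes.

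### 6.2 Conjunctive models

Let $S$ consist of all subsets of $[m]$, and let $L_0=\emptyset$. Each treatment $x$ teaches a set of skills, possibly empty. Its edges are the pairs $(s,s\cup\{j\})$ with $j$ in this set and $j\notin s$. It also requires a set $\mathcal R_x$ of skills. The response has one density if $\mathcal R_x\subset s$ and another otherwise, as in the DINA model [18]. Let $I_x$ be the Kullback–Leibler divergence of the first density from the second.

**Proposition 6.2.** *In a conjunctive model, $\max\{\lambda^*,r/D^*\}\le v(r)\le\lambda^*+r/D^*$.*

The following model of *teaching with review* can be solved exactly. For each skill $i$ there is an assessment that teaches nothing and has $\mathcal R_x=\{i\}$ and $I_x=1$. For each pair $(j,i)$ there is a lesson that teaches skill $j$ at rate $\mu_j$ and reviews skill $i$, meaning that $\mathcal R_x=\{i\}$ and $I_x=\rho\in(0,1]$. Number the skills so that $\mu_1\ge\dots\ge\mu_m>0$.

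**Theorem 6.1.** *Let $\Theta_j$ be independent exponential variables with rates $\mu_j$. In the model of teaching with review,*

$$
v(r)=\sum_{j=1}^m\frac1{\mu_j}+\mathsf E\max_{1\le k\le m}\Big\{(m-k+1)\,r-\rho\sum_{j>k}\Theta_j\Big\}.
$$

*An optimal strategy teaches the easiest remaining skill, while reviewing a mastered skill that has less than $r$ units of evidence whenever there is one. After the last change it supplies the missing evidence by assessments.*

All teaching orders have the same expected teaching time, so the order matters only because of detection. If $\rho=1$ and $\mu_j=1/r$, Doob's inequality gives $v(r)\le r(m+1+2\sqrt m)$, while $\lambda^*+r/D^*=2mr$. Thus the factor two in Proposition 6.2 is sharp.

### 6.3 Compensatory models

Consider two skills and $L_0=\emptyset$. Lesson $j$ teaches skill $j$ at rate one and has uninformative responses. There are three assessments, which teach nothing. Their response distributions depend, respectively, only on whether

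- at least one skill is mastered, as in the DINO model [19];
- skill 2 is mastered;
- skill 1 is mastered.

The divergences of the "yes" distribution from the "no" distribution are $1$, $1$ and $\beta\in(0,1]$.

**Proposition 6.3.** *In this model $v(r)=2+2r$. Every strategy that reaches $g$ in the least expected time needs an expected total time of at least $\lambda^*+r/D^*=2+r+r/\beta$.*

Here it is optimal to confirm skill 1 before skill 2 is taught. As $\beta\to0$, the fastest teaching becomes arbitrarily inefficient.

## 7. Models with memory and forgetting

Let $c_t=\Upsilon(c_{t-1},X_t,Y_t)$ be an observed *context* in a finite set, with $c_0$ given. The rates and densities at time $t$ may now depend on the pair $\xi_t\equiv(c_{t-1},X_t)$. The context can hold the last few treatments, as in the finite memory model of [3]. It can also hold the last few responses, if these take finitely many values.

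We assume (H2) for all pairs, and replace the other assumptions as follows.

- **(H1′)** No edge leaves a state of $G$, and $G$ can be reached from every state. The edges between states of $N$ are the same for all pairs $\xi$. Cycles are allowed.
- **(H3′)** In each context, any two states have different response distributions under some treatment. If the state is held fixed, uniformly random treatments make the context an irreducible Markov chain.

Let $k_s(c'\mid\xi)$ be the probability that the next context is $c'$, given the pair $\xi$ and the state $s$. The regimes available in state $s$ are now the stationary distributions of pairs. They form the polytope $W_s$ of probability vectors $w$ with

$$
\sum_xw(c',x)=\sum_\xi w(\xi)\,k_s(c'\mid\xi)\quad\text{for all }c'. \tag{7.1}
$$

Stationary frequencies play a similar role in controlled sensing with Markovian observations [9]. With these regimes, define $U$ and $v$ as in Section 3.

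**Theorem 7.1.** *Assume (H1′), (H2) and (H3′). If $\alpha,\varepsilon\to0$ and $r=\varepsilon|\log\alpha|$ stays bounded, then $\varepsilon V(\alpha,\varepsilon)-v(r)\to0$.*

## 8. Conclusion

When changes are rare, the optimal way to cause and confirm several of them is determined by a noiseless problem of collecting evidence. The additive formula for one change is a special case, and it is not valid in general.

Our results require $\varepsilon\to0$ and states that can be distinguished through the responses. They do not cover hidden stages of learning with identical responses, or the infinite memory models that [3] treats for one change. The limit problem has one coordinate for each non-target state, so efficient solutions for many skills are also of interest.

## Appendix A. Proofs regarding the limit problem

Let $\bar I$ be the largest of the numbers $I_x(s,u)$. By (3.1), for any plan and $\tau'\le\tau$,

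$$
z^a_\tau(u)\le z^a_{\tau'}(u)+\int_{\tau'}^\tau I_{a(y)}(s,u)\,dy. \tag{A.1}
$$

If $(u,u')$ is an edge of a regime used during $[0,h)$, then

$$
z^a_h(u')\le z(u)+\bar Ih. \tag{A.2}
$$

Also, if two evidence vectors satisfy $z'\ge z-d$ with $d\geq0$, their trajectories under a common plan satisfy the same inequality.

**Proof of Lemma 3.1.** Let $w^0$ be the uniform regime. By (H3), $D_0\equiv\min_{s\in G,u\in N}I_{w^0}(s,u)>0$. In a target state, using $w^0$ for time $d/D_0$ removes any shortfall of size at most $d$. Together with (A.1), this proves (1) and (2) for $s\in G$.

The right side of (3.2) integrates $U$ against a measure of mass at most one. Hence every iterate satisfies (1) with the same constant. Using $w^0$ as the plan shows by induction that every iterate is at most $\lambda^0(s)+r/D_0$, where $\lambda^0(s)<\infty$ is the mean time to reach $G$ under $w^0$. The iterates are increasing, bounded and equicontinuous, so they converge uniformly. Their limit therefore satisfies (3.2), (1) and (2).

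For $s\in N$ we have $U(s,z)\ge1/\max_xq_x(s)$. Backward induction with (A.1) also gives $U(s,z)\ge(r-\min z)/\bar I$ for all $s$. Since $\pi(N)>0$ and $\min z^0=0$, part (3) follows. ∎

**Proof of Lemma 3.2.** Put $Q(\tau)\equiv\int_0^\tau q_{a(y)}(s)\,dy$ and

$$
\mathcal B_a\equiv\int_0^he^{-Q(\tau)}\Big[1+\sum_{s'}q_{a(\tau)}(s,s')U(s',z^a_\tau)\Big]d\tau+e^{-Q(h)}U(s,z').
$$

Splitting plans at time $h$ shows that $U(s,z)\le\inf_a\mathcal B_a$, with equality if $s\in N$ or $U(s,z)>h$.

Let $H\equiv Q(h)=hq_{\bar a}(s)\le Ch$. Replace $e^{-Q(\tau)}$ by $1$ in the integral, and $e^{-H}$ by $1-H$. This changes $\mathcal B_a$ by at most $CHh(1+r)$. For $\tau\leq h$, (A.1) gives $z'-\bar Ih\le z^a_\tau\le z'+d+\bar Ih$. Hence

$$
-C(d+h)\le U(s',z^a_\tau)-U(s',z')\le Ch .
$$

Replacing $z^a_\tau$ by $z'$ now yields $\mathcal T_a$, with the stated errors. For (2), take a plan within $h^2$ of the infimum. ∎

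## Appendix B. Proofs regarding the posterior distribution

Write $n\equiv|\log\alpha|$ and $\mathcal H_t\equiv\mathcal F_t\vee\sigma(L_0,\dots,L_t)$. Let $J_t$ be the number of changes up to time $t$. For a path $\gamma=(\gamma_0,\dots,\gamma_t)$ with $J(\gamma)$ changes, set

$$
\Pi_t(\gamma)\equiv\pi(\gamma_0)\prod_{j=1}^tP_{X_j}(\gamma_{j-1},\gamma_j),\qquad
\Lambda_t(\gamma)\equiv\sum_{j=1}^t\ell_j(\gamma_j),\qquad
\ell_j(u)\equiv\log\frac{f_{X_j,L_j}(Y_j)}{f_{X_j,u}(Y_j)} .
$$

If $\Pi_t(\gamma)>0$, then

$$
-\log\Pi_t(\gamma)\le C\big(1+J(\gamma)\log(1/\varepsilon)+\varepsilon t\big). \tag{B.1}
$$

Let $\mathcal N_t$ be the set of paths with $\Pi_t(\gamma)>0$ that end in $N$. Such paths lie in $N$ throughout. Bayes' formula reads

$$
p_t(u)=\frac1{M_t}\sum_{\gamma:\,\gamma_t=u}\Pi_t(\gamma)e^{-\Lambda_t(\gamma)},\qquad M_t\equiv\sum_\gamma\Pi_t(\gamma)e^{-\Lambda_t(\gamma)} . \tag{B.2}
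$$

With $\bar p_t\equiv p_tP_{X_{t+1}}$, we have $M_{t+1}/M_t=\sum_u\bar p_t(u)e^{-\ell_{t+1}(u)}$. Each $e^{-\ell_{t+1}(u)}$ has mean one given $\mathcal H_t,X_{t+1},L_{t+1}$. So $M$ is a nonnegative $\{\mathcal H_t\}$-martingale with $M_0=1$.

**Lemma B.1.** *For any procedure in $\mathcal C_\alpha$ there is $R\ge0$ with $\mathsf ER\le2$ such that*

$$
n\le\Lambda_T(\gamma)-\log\Pi_T(\gamma)+R\quad\text{for all }\gamma\in\mathcal N_T .
$$

*Proof.* By (B.2), $\Pi_T(\gamma)e^{-\Lambda_T(\gamma)}\le p_T(N)M_T$. Take logarithms, use $\log y\le y$, and set $R=p_T(N)/\alpha+M_T$. ∎

For $\sigma$-algebras $\mathcal H_{t-1}\subset\mathcal G_t\subset\mathcal H_t$, let $\bar\ell_t(u)\equiv\mathsf E[\ell_t(u)\mid\mathcal G_t]$ and $\Delta_t(\gamma)\equiv\sum_{j\le t}(\ell_j-\bar\ell_j)(\gamma_j)$.

**Lemma B.2.** *Let $\tau$ be a stopping time with finite mean and let $\kappa\ge1$. Then*

1. $\mathsf E\max_{J(\gamma)\le m}|\Delta_\tau(\gamma)|\le C\sqrt{\mathsf E\tau}$;
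2. $\mathsf E\max_\gamma\{|\Delta_\tau(\gamma)|-\kappa J(\gamma)\}\le C\kappa^{-1/3}\mathsf E\tau+C\kappa^{1/3}$.

*Proof.* For each $u$, the terms $\ell_t(u)-\bar\ell_t(u)$ are martingale differences with bounded conditional variance. A path in (1) is constant on at most $m+1$ intervals, so (1) follows from Doob's inequality.

For (2), divide time into blocks of length $b=\lceil\kappa^{2/3}\rceil$. Within a block, let $D$ be the largest absolute sum of these differences over a subinterval, maximized over $u$. Its conditional second moment is at most $Cb$. A path with $j\le b$ changes in the block contributes at most

$$
(1+j)D-\kappa j\le D+bD^2/\kappa ,
$$

whose conditional mean is at most $C\kappa^{1/3}$. Sum over the at most $\tau/b+1$ blocks that start before $\tau$. ∎

**Lemma B.3.** *Let $\chi_t$ be the probability, given $\mathcal F_t$, that step $t+1$ is a check. For any bounded $\{\mathcal F_t\}$-stopping time $\tau$,*

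$$
\mathsf E\sum_{t<\tau}\chi_t\mathbf 1\{e_t>\delta\}\le\frac C\delta(1+\mathsf EJ_\tau),\qquad
\mathsf E\sum_{t<\tau}\chi_te_t\le C(1+\mathsf EJ_\tau)\log\frac1\varepsilon .
$$

*Proof.* Let $\varphi(y)$ be either $\log(1+y/\delta)$ or $-y\log y$, and let $\Psi(p)\equiv\sum_s\varphi(p(s))$. In both cases $\varphi$ is concave, $|\varphi''|$ is decreasing, and $\psi(y)\equiv y^2|\varphi''(y)|$ is increasing.

*The response.* Given $\mathcal F_t$ and $X_{t+1}=x$, we have $p_{t+1}(s)=\bar p_t(s)\rho_s$. Here $\rho_s$ is the ratio of $f_{x,s}(Y_{t+1})$ to the predictive density, and it has mean one. By Taylor's formula,

$$
\mathsf E[\Psi(p_{t+1})\mid\mathcal F_t,X_{t+1}]\le\Psi(\bar p_t)-\tfrac12\sum_s\psi(\bar p_t(s))\,\mathsf E\big[((1-\rho_s)^+)^2\mid\mathcal F_t,X_{t+1}\big].
$$

Let $u$ be the second most likely state under $p_t$. Since $\bar p_t\ge p_t/2$, both $\bar p_t(u)$ and $\bar p_t(\hat s_t)$ are at least $e_t/(2|S|)$. With probability at least $1/K$, a check selects a treatment $x$ that distinguishes these two states. In that case the conditional mean of $|\rho_u-\rho_{\hat s_t}|$ is $\int|f_{x,u}-f_{x,\hat s_t}|\ge c$. Hence $(1-\rho_s)^+$ has mean at least $c/4$ for one of the two states.

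So the response lowers $\Psi$ in conditional mean by at least $c\chi_t\psi(e_t/(2|S|))$. This is at least $c\chi_t\mathbf 1\{e_t>\delta\}$ for the first $\varphi$, and at least $c\chi_te_t$ for the second.

*The transition.* Let $j_t\equiv\sum_sp_t(s)\,\varepsilon q_{X_{t+1}}(s)$, so that $\mathsf E\sum_{t<\tau}j_t=\mathsf EJ_\tau$. The first $\varphi$ is increasing and $1/\delta$-Lipschitz. Thus $\Psi(\bar p_t)-\Psi(p_t)\le j_t/\delta$, and $0\le\Psi\le1/\delta$.

For the second $\varphi$, the function $\Psi$ is the entropy, so $0\le\Psi\le\log|S|$. The chain rule gives

$$
\Psi(\bar p_t)-\Psi(p_t)\le\sum_sp_t(s)\Psi(P_{X_{t+1}}(s,\cdot))\le Cj_t\log(1/\varepsilon).
$$

Summing over $t<\tau$ proves both bounds. ∎

Define $O_t\equiv p_t(N)/p_t(L_t)$. By (B.2) and $\Lambda_t(L)=0$,

$$
\frac{O_t}{\alpha}\le\frac1{\Pi_t(L)}\sum_{\gamma\in\mathcal N_t}\Pi_t(\gamma)\,e^{\,n-\Lambda_t(\gamma)} . \tag{B.3}
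$$

**Lemma B.4.** *Suppose that treatments are independent and uniform on $[K]$ after a finite stopping time $\sigma$. Then*

$$
\mathsf E(\widetilde T-\sigma)^+\le C\Big(1+\varepsilon^{-1}\mathsf P(L_\sigma\in N)+\mathsf E\log(1+O_\sigma/\alpha)\Big).
$$

*Proof.* Let $\theta$ be the first time $t\ge\sigma$ with $L_t\in G$. Then $\mathsf E(\theta-\sigma)\le C\,\mathsf P(L_\sigma\in N)/\varepsilon$.

We have $\bar p_t(N)\le p_t(N)$ and $\bar p_t(L_{t+1})\ge p_t(L_t)P_{X_{t+1}}(L_t,L_{t+1})$. Therefore

$$
\mathsf E[O_{t+1}\mid\mathcal H_t,X_{t+1},L_{t+1}]\le O_t/P_{X_{t+1}}(L_t,L_{t+1}).
$$

By Jensen's inequality, $\log(1+O_t/\alpha)$ increases in conditional mean by at most the entropy of one transition, which is at most $C\varepsilon\log(1/\varepsilon)\le C$. Hence

$$
\mathsf E\log(1+O_\theta/\alpha)\le\mathsf E\log(1+O_\sigma/\alpha)+C\,\mathsf E(\theta-\sigma).
$$

After $\theta$ the state is a fixed $g\in G$. Put $\Omega_t\equiv\sum_{u\in N}\sqrt{p_t(u)/p_t(g)}$, so that $O_t\le\Omega_t^2\le|N|O_t$. We have $\bar p_t(g)\ge p_t(g)$ and $\bar p_t(u)\le p_t(u)+C\varepsilon p_t(N)$. So the transition multiplies $\Omega_t$ by at most $1+C\sqrt\varepsilon$.

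The response multiplies the term for $u$ by $e^{-\ell_{t+1}(u)/2}$. Given the treatment $x$, this factor has mean $\int\sqrt{f_{x,g}f_{x,u}}\le1$. By (H3), its average over $x$ is at most $1-c$. For small $\varepsilon$ it follows that $\mathsf E[\Omega_{t+1}\mid\mathcal H_t]\le(1-c/2)\Omega_t$.

Since $p_t(N)\le O_t$, Markov's inequality gives

$$
\mathsf P(\widetilde T>\theta+j\mid\mathcal H_\theta)\le\min\big\{1,\ (1-c/2)^j\sqrt{|N|O_\theta/\alpha}\big\}.
$$

The sum over $j$ is at most $C(1+\log(1+O_\theta/\alpha))$. ∎

## Appendix C. Proof of Theorem 5.1

### C.1 Duration of the main stage

Fix $k$ and let $\tau\equiv\min\{\sigma,k\}$. Call a planned step *wrong* if $L_t\ne\hat s_t$, and *correct* otherwise. Let $N_f$, $N_r$ and $N_w$ count the forced checks, routine checks and wrong steps before $\tau$.

Given $\mathcal F_t$, a planned step is wrong with probability $e_t\le\delta$. Since $J_\tau\le m$ and $\chi_t\ge\delta$ for $t<\sigma$, Lemma B.3 gives

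$$
\varepsilon\mathsf EN_f\le C\delta,\qquad \mathsf EN_r\le\delta\,\mathsf E\tau,\qquad
\varepsilon\mathsf EN_w\le\delta\min\{\varepsilon\mathsf E\tau,\ C\log(1/\varepsilon)\}. \tag{C.1}
$$

Let $d_t\equiv\max_u(z_t(u)-z_{t+1}(u))^+$. Each ledger entry lies in $[0,r]$ and rises by at most $\bar I\varepsilon$ in one step. Hence

$$
\sum_{t<\tau}d_t\le|N|(r+\bar I\varepsilon\tau). \tag{C.2}
$$

We now bound the increments of $U(L_t,z_t)$, given $\mathcal H_t$ and the type of step.

*Correct steps.* The state moves to $s'$ with probability $\varepsilon q_{\bar a}(L_t,s')$. By Lemma 3.2(2), the mean increment is at most

$$
-\varepsilon+\varepsilon^2+C\,\varepsilon q_{\bar a}(L_t)\,[\varepsilon(1+r)+d_t].
$$

The factors $\varepsilon q_{\bar a}(L_t)$ are at most $C\varepsilon$, and their sum has mean at most $m$.

*Wrong steps.* By Lemma 3.1, the mean increment is at most $Cd_t+C\varepsilon(1+r)$. The quantity $d_t$ is determined by $\mathcal F_t$ and the type of step. So the terms $Cd_t$ contribute at most $C\delta\,\mathsf E\sum_{t<\tau} d_t$ in total.

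*Checks.* The increment is zero unless the state changes, and it is always at most $C(1+r)$. The expected number of changes in forced checks is at most $C\varepsilon\mathsf EN_f\le C\delta$.

By (H3), $\max_{x\in A}q_x(s)\le C\min_{x\in[K]}q_x(s)$ for every $s$. So, given $\mathcal H_t$, the probability of a routine check with a change is at most $C\delta$ times the probability of a change. The expected number of changes in routine checks is therefore at most $C\delta m$.

We add these bounds and use $U\ge0$, $\mathsf EU(L_0,z_0)=v(r)$, (C.1) and (C.2). The result is

$$
\varepsilon\mathsf E\tau\le v(r)+C\delta\,\varepsilon\mathsf E\tau+C(1+r)(\delta+\varepsilon\mathsf EN_w).
$$

By (C.1), $\varepsilon\mathsf EN_w\le C$. For small $\varepsilon$ this gives $\varepsilon\mathsf E\tau\le C(1+r)$, and then (C.1) gives $\varepsilon\mathsf EN_w\le C\eta$. Letting $k\to\infty$, so that $N_w$ counts all wrong steps, we obtain

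$$
\varepsilon\mathsf E\sigma\le v(r)+C(1+r)\eta\le C(1+r),\qquad\varepsilon\mathsf EN_w\le C\eta. \tag{C.3}
$$

### C.2 Comparison of the ledger with the likelihood ratios

Let $\mathcal G_{t+1}$ be generated by $\mathcal H_t$ and the type of step $t+1$. Then $\bar\ell_{t+1}(u)\ge0$ always, and $\bar\ell_{t+1}(u)\ge I_{\bar a}(\hat s_t,u)-C\varepsilon$ in a correct step.

Fix $\gamma\in\mathcal N_\sigma$, and note that $z_0(\gamma_0)=0$. If $\gamma_{t+1}=\gamma_t=u$, then (A.1) gives

$$
z_{t+1}(u)\le z_t(u)+\varepsilon\big[\bar\ell_{t+1}(u)+C\varepsilon+C\,\mathbf 1\{\text{the step is wrong}\}\big].
$$

At each of the at most $m$ remaining steps, $\gamma$ moves along an edge of $X_{t+1}$. Then $z_{t+1}(\gamma_{t+1})\le z_t(\gamma_t)+C\varepsilon$. This follows from (A.2) in a planned step, and from the closedness of $z_t$ in a check.

By the definition of $\sigma$ and Lemma 3.1(2), $z_\sigma\ge r-C\varepsilon$. Summing over $t$ and dividing by $\varepsilon$ gives

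$$
n-\Lambda_\sigma(\gamma)\le C(1+N_w+\varepsilon\sigma)+|\Delta_\sigma(\gamma)| .
$$

Insert this in (B.3), and use $\sum_\gamma\Pi_\sigma(\gamma)=1$, (B.1) and Lemma B.2(1). We get

$$
\mathsf E\log(1+O_\sigma/\alpha)\le C\big(\log(1/\varepsilon)+\mathsf EN_w+\varepsilon\mathsf E\sigma+\sqrt{\mathsf E\sigma}\big)\le C(1+r)\eta/\varepsilon .
$$

Also $\mathsf P(L_\sigma\in N)\le\mathsf Ee_\sigma\le\delta$. Lemma B.4 and (C.3) now give the bound on $\mathsf E\widetilde T$. In particular, $\widetilde T$ is finite and $\mathsf P(L_{\widetilde T}\in N)=\mathsf Ep_{\widetilde T}(N)\le\alpha$. ∎

## Appendix D. Proofs regarding the lower bound

### D.1 Proof of Theorem 5.2

Take a procedure in $\mathcal C_\alpha$. We may assume that $\varepsilon\mathsf ET\le v(r)\le C(1+r)$. We attach a ledger to this procedure. Some care is needed because (3.1) allows several changes at once, whereas a path in $\mathcal N_T$ makes at most one per step.

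*The ledger.* Divide time into blocks of length $B\equiv\lceil(1+r)/\sqrt\varepsilon\rceil$. In a block that starts at $t_0$, let $\mathcal E_t$ be the set of pairs $(u,u')$ such that $X_{t_0+1},\dots,X_t$ can take $u$ to $u'$ with positive probability. Here $\mathcal E_{t_0}$ is the identity relation, and $\mathcal E_t$ increases with $t$.

Call step $t$ *novel* if $\mathcal E_t\ne\mathcal E_{t-1}$. A block has at most $|S|^2$ novel steps. So the number $\nu$ of novel steps up to $T$ satisfies

$$
\mathsf E\nu\le|S|^2(\mathsf ET/B+1)\le C/\sqrt\varepsilon .
$$

Start the ledger at $z^0$. Set $z_t=z_{t-1}$ at a novel step, and $z_t=\Phi^{L_{t-1},X_t}_\varepsilon z_{t-1}$ otherwise.

*The value function along the procedure.* Condition on $\mathcal H_{t-1}$ and $X_t$. At a step that is not novel, Lemma 3.2(1) shows that the mean increment of $U(L_t,z_t)$ is at least

$$
-\varepsilon-C\varepsilon(1+r)\cdot\varepsilon q_{X_t}(L_{t-1}).
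$$

At a novel step it is at least $-C\varepsilon(1+r)$. The factors $\varepsilon q_{X_t}(L_{t-1})$ have a sum with mean at most $m$. Optional stopping and Lemma 3.1(2) give

$$
v(r)\le\varepsilon\mathsf ET+C(1+r)(\sqrt\varepsilon+\alpha)+C\,\mathsf E(r-\min z_T). \tag{D.1}
$$

*The final evidence.* Suppose that $\min z_T<r$. Tracing the minima in (3.1) backwards gives states $u_t,u'_t\in N$ with the following properties:

- $\pi(u_0)>0$;
- $u_{t-1}=u'_t=u_t$ at novel steps, and $u_{t-1}\preceq_{X_t}u'_t\preceq_{X_t}u_t$ at other steps;
- $\min z_T=\varepsilon\sum_{t\le T,\ t\text{ not novel}}I_{X_t}(L_{t-1},u'_t)$.

At a step that is not novel, $\mathcal E_{t-1}$ is unchanged by appending one edge of $X_t$, and hence by appending any number of them. By induction, $(u_{t_0},u_t)\in\mathcal E_t$ throughout each block. So there is $\gamma\in\mathcal N_T$ that agrees with $u$ at all block boundaries and at time $T$.

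By acyclicity, $\gamma$, $u$ and $u'$ are constant and equal in all but at most $m$ blocks. Also, $L_t\ne L_{t-1}$ at most $m$ times. Therefore

$$
\sum_{t\le T}I_{X_t}(L_t,\gamma_t)\le\varepsilon^{-1}\min z_T+C(B+\nu).
$$

Take $\mathcal G_t$ to be generated by $\mathcal H_{t-1}$, $X_t$ and $L_t$, so that $\bar\ell_t(u)=I_{X_t}(L_t,u)$. Lemma B.1 and (B.1) give

$$
r-\min z_T\le C\varepsilon\Big(B+\nu+\log(1/\varepsilon)+\varepsilon T+R+\max_{J(\gamma)\le m}|\Delta_T(\gamma)|\Big).
$$

This also holds when $\min z_T=r$. By Lemma B.2(1), the right side has mean at most $C(1+r)\sqrt\varepsilon$. Substituting in (D.1) completes the proof. ∎

### D.2 Proof of Proposition 5.1

Let $S=\{1,2,g\}$ and $K=1$, with $q(i,g)=1$ for $i=1,2$ and $\pi$ uniform. Responses are bivariate normal with identity covariance. The mean is zero in state $g$, and $\sqrt2$ times the $i$th unit vector in state $i$. Then $I(g,i)=1$ and $v(r)=r+2/3$.

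Let $r=1$, so that $n=1/\varepsilon$. Take a procedure in $\mathcal C_\alpha$ with $\varepsilon\mathsf ET\le2$. Lemma B.1 for the constant paths gives

$$
n\le\Lambda_T(i)+R'\quad(i=1,2),\qquad R'\ge0,\quad \mathsf ER'\le C. \tag{D.2}
$$

On $\{L_0\in N\}$, use $i=L_0$. By Wald's identity, $\Lambda_T(L_0)$ has the same mean on this event as the number of steps $t\le T$ with $L_t=g$. The expected number of steps $t\le T$ with $L_{t-1}\in N$ equals $\varepsilon^{-1}\mathsf P(L_0\in N,L_T=g)\ge(2/3-\alpha)/\varepsilon$. Hence

$$
\mathsf E[\Lambda_T(L_0);L_0\in N]\le\mathsf E[T;L_0\in N]-\frac2{3\varepsilon}+C.
$$

On $\{L_0=g\}$ we have $\Lambda_t(i)=t-\sqrt2B^i_t$, where $B^1,B^2$ are independent standard Gaussian random walks. Use the minimizing $i$, and put $Z\equiv B^1-B^2$. Then

$$
\mathsf E[\min_i\Lambda_T(i);L_0=g]=\mathsf E[T;L_0=g]-\mathsf E[|Z_T|;L_0=g]/\sqrt2 .
$$

Adding the two cases in (D.2) gives

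$$
\mathsf ET\ge v(1)/\varepsilon+\mathsf E[|Z_T|;L_0=g]/\sqrt2-C.
$$

Now condition on $L_0=g$, and let $k\equiv\lfloor n/2\rfloor$. By (D.2), the event $T<k$ implies $\sqrt2\max_{t\le k}|B^1_t|+R'\ge n/2$. Its probability therefore tends to zero. Since $|Z|$ is a submartingale,

$$
\mathsf E|Z_T|\ge\mathsf E|Z_{T\wedge k}|\ge\mathsf E|Z_k|-\sqrt{2k\,\mathsf P(T<k)}\ge c\sqrt n .
$$

This proves the claim. ∎

## Appendix E. Proofs regarding the examples

We use the interpretation of $v$ in Section 3.2.

**Proof of Proposition 6.1.** Reach $g$ in expected time $\lambda^*$, and then use a regime attaining $D^*$ for time $r/D^*$. This proves the inequality.

In the ordered model, the true history has zero evidence against it. So $z(m-1)=0$ when the last change occurs. Afterwards this entry grows at rate at most $\max_xI_x(m,m-1)$, which equals $D^*$ by the monotonicity assumption. ∎

**Proof of Proposition 6.2.** Let $a_x(y)$ be the weight of treatment $x$ at time $y$, and define the evidence for skill $i$ by

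$$
Z_i(\tau)\equiv\int_0^\tau\sum_xa_x(y)\,I_x\,\mathbf 1\{i\in\mathcal R_x\subset L_y\}\,dy .
$$

Every history in $N$ lacks some skill $i$ throughout, so the evidence against it is at least $Z_i$. The history $L\setminus\{i\}$ is possible, and the evidence against it is exactly $Z_i$. Hence

$$
\min z_\tau=\min\{r,Z_1(\tau),\dots,Z_m(\tau)\}. \tag{E.1}
$$

Moreover, $D^*=\max_w\min_i\sum_xw_xI_x\mathbf 1\{i\in\mathcal R_x\}$, so $\min_iZ_i(\tau)\le D^*\tau$. This gives $v(r)\ge r/D^*$. The bound $v(r)\ge\lambda^*$ is immediate. ∎

**Proof of Theorem 6.1.** Let $M$ be the set of missing skills, and call $y\equiv\sum_{i\notin M}(r-Z_i)^+$ the backlog. By (E.1), the task is complete exactly when $M=\emptyset$ and $y=0$. Each change adds $r$ to the backlog. Lessons reduce it at rate at most $\rho$, and assessments at rate at most one.

For Lipschitz functions $F$ on $[0,\infty)$ that are continuously differentiable on $(0,\infty)$, define

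$$
\mathsf SF(y)\equiv F(y+r),\qquad\mathsf R_jF(y)\equiv\mathsf EF((y-\rho\Theta_j)^+),\qquad\mathsf B_jF\equiv F+\frac\rho{\mu_j}F'\,\mathbf 1\{y>0\}.
$$

Integration by parts gives $\mathsf B_j\mathsf R_j=\mathsf R_j\mathsf B_j=\mathrm{Id}$.

Let $F_\emptyset(y)\equiv y$, and $F_M\equiv\mathsf R_k\mathsf SF_{M\setminus k}$ with $k=\min M$. Each $F_M$ is nondecreasing and 1-Lipschitz. It is the expected backlog after the last change under the stated strategy. We claim that

$$
\mathsf SF_{M\setminus j}\ge\mathsf B_jF_M\quad\text{for }j\in M,\ \text{with equality for }j=\min M. \tag{E.2}
$$

The equality is immediate. For $j\ne k$ we use induction on $|M|$. Put $F\equiv F_{M\setminus k}$ and $\beta\equiv\mu_k/\mu_j\ge1$. Since $\mathsf B_j=\beta\mathsf B_k+(1-\beta)\mathrm{Id}$,

$$
\mathsf R_k\mathsf B_j=\mathsf B_j\mathsf R_k=\beta\,\mathrm{Id}+(1-\beta)\mathsf R_k .
$$

Also $\mathsf S\mathsf R_kF\le\mathsf R_k\mathsf SF$, because $(y+r-\rho\Theta_k)^+\le(y-\rho\Theta_k)^++r$. The induction hypothesis and $1-\beta\le0$ give

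$$
\begin{aligned}
\mathsf SF_{M\setminus j}=\mathsf S\mathsf R_k\mathsf SF_{M\setminus\{j,k\}}
&\ge\mathsf S\mathsf R_k\mathsf B_jF=\beta\mathsf SF+(1-\beta)\mathsf S\mathsf R_kF\\
&\ge\beta\mathsf SF+(1-\beta)\mathsf R_k\mathsf SF=\mathsf B_jF_M .
\end{aligned}
$$

This proves (E.2).

Now consider the process $\tau+\sum_{j\in M}1/\mu_j+F_M(y)$. Under a lesson for $j\in M$, its drift is at least $\mu_j(\mathsf SF_{M\setminus j}-\mathsf B_jF_M)\ge0$. Under any other treatment no change occurs, and its drift is nonnegative because $F_M$ is 1-Lipschitz. Under the stated strategy the drift is zero.

Optional stopping gives $v(r)=\sum_j1/\mu_j+F_{[m]}(0)$. Finally, $F_{[m]}(0)=\mathsf Ey_m$, where $y_0=0$ and $y_j=(y_{j-1}-\rho\Theta_j)^++r$. Unwinding this recursion, as for the waiting time in a queue [20], yields the formula. ∎

**Proof of Proposition 6.3.** Teach skill 1, use the first assessment for time $r$, teach skill 2, and use the second assessment for time $r$. A history that never acquires skill 1 must stay at $\emptyset$ during the first assessment, and so it receives evidence $r$. Every other history in $N$ lacks skill 2 throughout, and receives evidence $r$ from the second assessment. Hence $v(r)\le2+2r$.

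Conversely, lessons take expected time at least $2$ and give no evidence. Under each assessment, the evidence rates against $L\setminus\{1\}$ and $L\setminus\{2\}$ sum to at most one. So assessments take time at least $2r$.

A strategy that reaches $g$ in expected time $\lambda^*=2$ uses only lessons until then. Both histories then have zero evidence, and they remain at $\{2\}$ and $\{1\}$. In state $g$, only the third assessment gives evidence against $\{2\}$, and only the second against $\{1\}$. This takes time $r/\beta+r=r/D^*$. ∎

## Appendix F. Proof of Theorem 7.1

Constants may now depend on the bound for $r$, so $U\le C$. We take $A=[K]$, and replace $w^0$ by the stationary distribution $w^0_s\in W_s$ of the pairs under uniform treatments. It has full support by (H3′).

Lemmas 3.1(1)–(2), 3.2, B.1, B.2(2), B.3 and B.4 do not use acyclicity. Their proofs apply with $\xi_t$ in place of $X_t$, once we know that uniform treatments reach $G$ in expected time at most $C/\varepsilon$. To see this, note that by irreducibility each outgoing edge is taken within a fixed number of steps with probability at least $c\varepsilon$. The probability of any change in those steps is at most $C\varepsilon$. Thus holding times have mean at most $C/\varepsilon$, and each outgoing edge is the next one taken with probability at least $c$.

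All regimes have the same edges within $N$. So a closed vector $z$ satisfies

$$
z\le z^a_h\le z+Ch, \tag{F.1}
$$

and $z^a_h$ is again closed. We start all ledgers at the closed vector $z_0$.

Consider a block of $b$ steps that starts in state $s$. Put $h\equiv b\varepsilon$, and let $\hat w$ be the empirical distribution of the pairs in the block. Given the past, a change has probability $O(h)$, and two changes have probability $O(h^2)$. Hence, for $s'\ne s$,

$$
\mathsf P(\text{the block ends in }s')=h\,\mathsf Eq_{\hat w}(s,s')+O(h^2). \tag{F.2}
$$

Below, $|\cdot|$ denotes the $\ell^1$ norm of a vector, and $\bar\ell_t(u)=I_{\xi_t}(L_t,u)$.

### F.1 Lower bound

Take a procedure in $\mathcal C_\alpha$ with $\varepsilon\mathsf ET\le C$, and let $b\equiv\lceil\varepsilon^{-1/2}\rceil$. Rounding $T$ up to a multiple of $b$ adds at most $h$ to $\varepsilon T$ and cannot create a false alarm.

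In each block, let $w$ be the Euclidean projection of $\hat w$ on $W_s$. The vector $\hat w$ violates (7.1) by the sum of three terms: a boundary term of size at most $1/b$, an average of $b$ bounded martingale differences, and a bounded term that vanishes unless a change occurs.

Hoffman's theorem [21] states that the distance to a nonempty polyhedron is at most a constant times the violation of its defining linear constraints. Thus, given the past,

$$
\mathsf E|\hat w-w|\le C(b^{-1/2}+h)\le C\varepsilon^{1/4}.
$$

At the end of the block, update the ledger from $z$ to $z'\equiv\Phi^{s,w}_hz$. By Lemma 3.2(1) and (F.1),

$$
U(s,z)\le h+U(s,z')+h\sum_{s'}q_{\hat w}(s,s')[U(s',z)-U(s,z)]+Ch(h+|\hat w-w|).
$$

By (F.1) and (F.2), the conditional mean of the right side is at most $h+\mathsf EU(L_{\rm end},z')+Ch\varepsilon^{1/4}$, where $L_{\rm end}$ is the state at the end of the block. Summing over blocks gives

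$$
v(r)\le\varepsilon\mathsf ET+C\varepsilon^{1/4}+C\alpha+C\,\mathsf E(r-\min z_T). \tag{F.3}
$$

If $\min z_T<r$, trace the minima in (3.1) backwards. This gives states $u\preceq u'\preceq u''$ for each block, and the first of all these states is reachable from the support of $\pi$. Let $\gamma$ walk to $u'$ in the first $2|S|$ steps of each block, stay there, and walk to $u''$ in the last $|S|$ steps.

By (H1′), $\gamma\in\mathcal N_T$. Moreover, $J(\gamma)\le CT/b$, and

$$
\sum_{t\le T}\bar\ell_t(\gamma_t)\le\varepsilon^{-1}\min z_T+C\sum_{\text{blocks}}\big(1+b|\hat w-w|+b\,\mathbf 1\{\text{a change occurs}\}\big).
$$

Apply Lemma B.1, (B.1), and Lemma B.2(2) with $\kappa=\log(1/\varepsilon)$. They give

$$
\mathsf E(r-\min z_T)\le C\big(\varepsilon^{1/4}+\kappa/b+\kappa^{-1/3}\big)\to0 .
$$

By (F.3), $\varepsilon V\ge v(r)-o(1)$.

### F.2 Upper bound

Fix a small $\beta>0$. The constants $C$ below do not depend on $\beta$, and $o(1)$ refers to $\varepsilon\to0$ with $\beta$ fixed.

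*Realizing a regime.* For $w\in W_s$, let $w^\beta\equiv(1-\beta)w+\beta w^0_s$. In context $c'$, choose treatment $x$ with probability proportional to $w^\beta(c',x)$. Every treatment then has probability at least $c\beta$.

If the state is held at $s$, the pairs form an irreducible chain with stationary distribution $w^\beta$. Its mean hitting times are bounded uniformly in $w$. So there is a block length $b=b(\beta)$ such that $\mathsf E|\hat w-w|\le3\beta$ for all $s$, all $w$ and all initial contexts. Allowing changes of state adds at most $Ch$.

*The procedure.* We modify Section 4 as follows. There are no routine checks. A planned step is a block of $b$ steps, which uses the plan of Lemma 3.2(2) for $h=b\varepsilon$ and realizes $\bar a$ as above. The rules for forced checks and for $\sigma$ are consulted only between blocks, and the condition $U\le\varepsilon$ in the definition of $\sigma$ becomes $U\le h$.

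*Duration of the main stage.* By (F.1), the ledger never decreases. By Lemma 3.2(2) and (F.2), a correct block changes $U(L_t,z_t)$ in conditional mean by at most $-h+Ch(\beta+h)$. A wrong block changes it by at most $Ch$, and each block is wrong with conditional probability at most $\delta$. A check changes it by at most $C\varepsilon$.

Let $\tau$ be the time after $k$ checks or blocks, or $\sigma$ if that comes first. Since $\mathsf EJ_\tau\le C\varepsilon\mathsf E\tau$, Lemma B.3 gives $\varepsilon\mathsf EN_f\le C\delta(1+\varepsilon\mathsf E\tau)$. Summing the increments and letting $k\to\infty$, we obtain

$$
\varepsilon\mathsf E\sigma\le v(r)+C\beta+o(1). \tag{F.4}
$$

*The final stage.* Let $\gamma\in\mathcal N_\sigma$. Since the ledger is closed, $z_t(\gamma_t)$ does not increase in a check, and it increases by at most $Ch$ in any block. In a block where $\gamma$ stays at $u$, (A.1) bounds the increase by

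$$
\varepsilon\sum_{t\in\text{block}}\bar\ell_t(u)+Ch\big(|\hat w-\bar a|+\mathbf 1\{\text{the block is wrong or contains a change}\}\big).
$$

We have $z_0(\gamma_0)=0$ and $z_\sigma\ge r-Ch$. Apply Lemma B.2(2) with $\kappa=\frac12\log(1/\varepsilon)$. It follows that

$$
n-\Lambda_\sigma(\gamma)\le(Cb+\kappa)J(\gamma)+Z\quad\text{for all }\gamma\in\mathcal N_\sigma ,
$$

where $Z\ge0$ does not depend on $\gamma$ and $\varepsilon\mathsf EZ\le C\beta+o(1)$.

Under the weights $\Pi_\sigma$, each step is a change with probability at most $C\varepsilon$. Hence

$$
\sum_\gamma\Pi_\sigma(\gamma)e^{(Cb+\kappa)J(\gamma)}\le\big(1+Ce^{Cb}\sqrt\varepsilon\big)^\sigma .
$$

By (B.1) and (F.4), $\mathsf E[-\log\Pi_\sigma(L)]\le C\log(1/\varepsilon)$. So (B.3) gives

$$
\varepsilon\,\mathsf E\log(1+O_\sigma/\alpha)\le C\beta+o(1).
$$

Since $\mathsf P(L_\sigma\in N)\le\delta$, Lemma B.4 and (F.4) yield $\varepsilon\mathsf E\widetilde T\le v(r)+C\beta+o(1)$. The procedure belongs to $\mathcal C_\alpha$ and $\beta$ is arbitrary, so $\varepsilon V\le v(r)+o(1)$. ∎
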